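\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A Sharp Variation Estimate in Partial Homogenization]{A Sharp Variation Estimate in the Partial Homogenization of Nonconvex Viscous Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of Fehrman's partial homogenization theorem for nonconvex, possibly degenerate, viscous Hamilton-Jacobi equations. The minimum of the approximate effective Hamiltonian over any half-space of gradients has finite $r$-variation across scales, with a universal exponential moment, for $r>\max\{d+1,4\}$ in dimension $d\geq2$ and for $r>3$ in dimension one. No mixing is required, and the underlying estimate holds in every individual medium, stationary or not. The thresholds are optimal in every dimension. As a consequence, the quasiconvex envelope of the approximate effective Hamiltonian converges at every gradient, with a universal bound on its oscillations, and Fehrman's theorem follows.
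\end{abstract}

\maketitle

\section{Introduction}

In this paper we make the partial homogenization theorem of Fehrman \cite{F} quantitative, without adding any hypothesis on the medium, and we find the optimal exponent in the resulting estimate. The equation is
\begin{equation}\label{intro_eq}
u^\varepsilon_t-\varepsilon\tr(A(x/\varepsilon)D^2u^\varepsilon)+H(Du^\varepsilon,x/\varepsilon)=0\quad\text{on }\R^d\times(0,\infty),
\end{equation}
where $A\geq0$ may vanish and $H$ is coercive, but not necessarily convex, in the gradient. The precise assumptions are in Section 2.

The behavior of (\ref{intro_eq}) as $\varepsilon\to0$ is governed by the approximate macroscopic problem
\begin{equation}\label{macro}
\delta v^\delta-\tr(A(y)D^2v^\delta)+H(p+Dv^\delta,y)=0\quad\text{on }\R^d,
\end{equation}
for $p\in\R^d$ and $0<\delta\leq1$. We write
$$H_\delta(p,y)=-\delta v^\delta(y),$$
and regard $H_\delta(\cdot,y)$ as the effective Hamiltonian seen from $y$ at length scale $1/\delta$. In a stationary ergodic medium, $\overline H(p)=\limsup_{\delta\to0}H_\delta(p,0)$ is deterministic. Fehrman \cite[Theorems 1.1 and 8.1]{F} proved that, almost surely, for every $p$ such that
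\begin{equation}\label{intro_set}
\overline H(p)=\min\overline H\quad\text{or}\quad p\in\partial\{\overline H\leq\overline H(p)\}\cap\partial\Conv\{\overline H\leq\overline H(p)\},
\end{equation}
and for every $R>0$,
\begin{equation}\label{intro_ball}
\lim_{\delta\to0}\sup_{y\in B_{R/\delta}}\abs{H_\delta(p,y)-\overline H(p)}=0.
\end{equation}

There can be no rate in (\ref{intro_ball}) which depends only on the structural constants, because a first-order medium can be dilated at will. The ergodic theorem has the same defect, and there the substitute for a rate is a universal bound on the oscillations of the averages. We prove a bound of this kind for (\ref{macro}).

Condition (\ref{intro_set}) concerns the supporting half-spaces of sublevel sets. Accordingly, for a closed half-space $\Pi\subset\R^d$, we study
$$M_\delta(y)=M^\Pi_\delta(y)=\min_{p\in\Pi}H_\delta(p,y).$$
By coercivity, this includes the minimum over $\R^d$. Fix $R\geq1$. For $x\in\R^d$ and $\ell\in[1,\infty]$, an \emph{$\ell$-chain at $x$} is a finite sequence $(y_j,\delta_j)_{j\geq0}$ such that
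$$1/\ell<\delta_j\leq1,\qquad\delta_{j}\leq\delta_{j-1}/2,\qquad\abs{y_j-x}<R/\delta_j.$$
The $r$-variation across scales is
$$\cV^\ell_r(x)=\sup\Big(\sum_{j\geq1}\abs{M_{\delta_j}(y_j)-M_{\delta_{j-1}}(y_{j-1})}^r\Big)^{1/r},$$
where the supremum runs over all $\ell$-chains at $x$. If $\cV_r^\infty(0)$ is finite, then $M_\delta$ converges uniformly on the balls $B_{R/\delta}$, and it changes by more than $\lambda$ at most $(\cV_r^\infty(0)/\lambda)^r$ times along any chain. The critical exponent is
$$r_1=3\qquad\text{and}\qquad r_d=\max\{d+1,4\}\quad\text{for }d\geq2.$$

\begin{thm}\label{main}
Assume (\ref{steady}), and let $r>r_d$ and $R,\rho\geq1$. There exists $C>0$, depending only on $r$, $R$, $\rho$ and the data, such that, for every closed half-space $\Pi$ meeting $\overline B_\rho$, every $1\leq\ell<\infty$ and every ball $B$ of radius $\ell$,
\begin{equation}\label{main_det}
\frac1{\abs B}\int_B\exp\big(\cV_r^\ell(x)^r/C\big)\,dx\leq2.
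\end{equation}
If the medium is random and stationary, then
\begin{equation}\label{main_stat}
\mathbb E\exp\big(\cV_r^\infty(0)^r/C\big)\leq2.
\end{equation}
\end{thm}

Estimate (\ref{main_det}) concerns a single, arbitrary medium. For ergodic averages the critical exponent is $2$. Here it is larger, it grows with the dimension, and it cannot be lowered.

\begin{thm}\label{sharp}
For every $d\geq1$ there exist a stationary ergodic medium satisfying (\ref{steady}) with $A=0$, and a half-space $\Pi$, such that, almost surely, $\cV^\infty_r(0)=\infty$ for every $1\leq r<r_d$. This remains true if only chains with all $y_j=0$ are allowed.
\end{thm}

To return to individual gradients, we define the quasiconvex envelope of a continuous, coercive $G:\R^d\to\R$ by
$$G^{qc}(p)=\sup_{\Pi\ni p}\,\min_\Pi G.$$

\begin{thm}\label{envelope}
Assume (\ref{steady}).
\begin{enumerate}
\item[(i)] For $r>r_d+d$, the conclusions of Theorem \ref{main} hold with the increments in the definition of $\cV^\ell_r$ replaced by $\sup_{\abs p\leq\rho}\abs{H^{qc}_{\delta_j}(p,y_j)-H^{qc}_{\delta_{j-1}}(p,y_{j-1})}$.
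\item[(ii)] If the medium is stationary and ergodic, then, almost surely, for all $R,\rho>0$,
$$\lim_{\delta\to0}\,\sup_{\abs p\leq\rho}\,\sup_{y\in B_{R/\delta}}\abs{H_\delta^{qc}(p,y)-\overline H^{qc}(p)}=0,$$
and (\ref{intro_ball}) holds for every $p$ satisfying (\ref{intro_set}).
\end{enumerate}
\end{thm}

Part (ii) contains Fehrman's theorem. If $H$ is convex in $p$, then so is $H_\delta$, and part (i) bounds the oscillations of $H_\delta$ itself. We do not decide the endpoint $r=r_d$ in Theorem \ref{main}, and we do not claim that the exponent in Theorem \ref{envelope}(i) is optimal.

The proof of Theorem \ref{main} uses neither the metric problem nor an ergodic theorem. On each cube we maximize, over all subsolutions at a given level, a convex function of the mean gradient which vanishes outside $\Pi$. Subsolutions restrict to smaller cubes, so the maximum is a submartingale as the cubes shrink. We show that, whenever this submartingale is nearly a martingale, its value determines on which side of the given level $M_\delta$ lies. The sharp exponent comes from giving the convex function different curvatures normal and tangential to $\partial\Pi$.

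We next describe earlier work. Stochastic homogenization for convex Hamiltonians is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} and, with viscosity, to Lions and Souganidis \cite{LS} and Kosygina, Rezakhanlou and Varadhan \cite{KRV}. Armstrong and Souganidis \cite{AS2} treated first-order, level-set convex equations. Convexity is not needed in one dimension, see \cite{ATY,G,KY,J}. In higher dimensions homogenization can fail, as shown by Ziliotto \cite{Z}, Feldman and Souganidis \cite{FS}, Feldman, Fermanian and Ziliotto \cite{FFZ} and, for viscous quasiconvex equations, Jin \cite{J}. In particular, $M_\delta$ cannot be replaced by $H_\delta(p,\cdot)$ in Theorem \ref{main}. Cardaliaguet and Souganidis \cite{CS} constructed correctors for many gradients and, assuming homogenization in probability, for the extreme points of the convex hulls of the sublevel sets. These results are qualitative. The error estimates of \cite{ACS,AC,FS} require a finite range of dependence and a structural condition on $H$. We know of no earlier variation estimate for (\ref{macro}), even for convex $H$.

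In ergodic theory, universal oscillation bounds go back to Bishop \cite{Bi}, and variation estimates to Bourgain \cite{Bo} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}. Hochman \cite{Ho} proved an exponential upcrossing inequality for the subadditive ergodic theorem. The deterministic estimate (\ref{main_det}) is in the spirit of the quantitative differentiation theorems of Dorronsoro \cite{D} and Azzam and Schul \cite{AzS}. The idea that a small defect of subadditivity forces an optimizer to be flat is borrowed from Armstrong and Smart \cite{ASm}, and the use of thin lines in our example from \cite{Z,FS}.

Section 2 contains the notation and assumptions. Section 3 relates $H_\delta$ to local subsolutions, and Section 4 introduces the submartingale. We prove Theorem \ref{main} in Section 5, Theorem \ref{envelope} in Section 6 and Theorem \ref{sharp} in Section 7. Two elementary inequalities are proved in the appendix, Section 8.

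\section{Preliminaries}

\subsection{Notation}

The open ball of radius $R$ about $x$ is $B_R(x)$, and $B_R=B_R(0)$. We set $Q_k=(-2^k,2^k)^d$ and write $\xi=(\xi_1,\xi')\in\R\times\R^{d-1}$. We abbreviate
$$F[w]=-\tr(A(y)D^2w)+H(Dw,y),$$
and understand all differential inequalities in the viscosity sense. Throughout, $\kappa=r_d-1$, so that $\kappa\geq\max\{d,2\}$. The constants $c,C>0$ may change at each occurrence.

On a probability space, $\norm f_{\exp}$ is the infimum of the $t>0$ for which $e^{\abs f/t}$ has mean at most $2$. This is a norm, and conditional expectations do not increase it. By convexity, passing to a probability measure with density at most $L$ multiplies it by at most $L$.

\subsection{The assumptions}

A \emph{medium} is a pair $(A,H)$. We assume that
\begin{equation}\label{diffusion}
A=\Sigma\Sigma^t,\quad\text{where }\Sigma\text{ is bounded by }\Lambda\text{ and }\Lambda\text{-Lipschitz},
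\end{equation}
and that, for a nondecreasing function $h_*$ tending to infinity,
\begin{equation}\label{coercive}
H(p,y)\geq h_*(\abs p).
\end{equation}
For each $\rho>0$ there is a constant $\Lambda_\rho$ such that, for $\abs p,\abs q\leq\rho$,
\begin{equation}\label{hamcon}
\abs{H(p,y)}\leq\Lambda_\rho,\qquad\abs{H(p,y)-H(q,z)}\leq\Lambda_\rho(\abs{p-q}+\abs{y-z}),
\end{equation}
and such that, for $\abs p\leq\rho$ and $0<\delta\leq1$,
\begin{equation}\label{lipschitz}
\text{(\ref{macro}) has a bounded, }\Lambda_\rho\text{-Lipschitz solution.}
\end{equation}
If $A=0$, then (\ref{lipschitz}) follows from (\ref{coercive}) and (\ref{hamcon}), and these are the structural hypotheses of \cite{F}. In the viscous case, (\ref{lipschitz}) is the Bernstein estimate invoked in \cite[Section 8]{F} and assumed in \cite{CS}; see \cite{LS} for sufficient conditions. Our standing assumption is that
\begin{equation}\label{steady}
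\text{(\ref{diffusion}), (\ref{coercive}), (\ref{hamcon}) and (\ref{lipschitz}) hold.}
\end{equation}
The \emph{data} are $d$, $\Lambda$, $h_*$ and $(\Lambda_\rho)_{\rho>0}$. We use the standard comparison principle for (\ref{macro}) between bounded Lipschitz subsolutions and supersolutions, on $\R^d$ or on a ball, see \cite{CIL}.

\subsection{The random medium}

A \emph{stationary} medium is a measurable family of media with common data, indexed by a probability space $(\Omega,\mathcal F,\mathbb P)$ carrying a measure-preserving action $(\tau_z)_{z\in\R^d}$, such that replacing $\omega$ by $\tau_z\omega$ replaces $y$ by $y+z$. It is \emph{ergodic} if the action is. By uniqueness, $H_\delta(p,y,\tau_z\omega)=H_\delta(p,y+z,\omega)$. We usually omit $\omega$.

\section{The Approximate Macroscopic Problem}

We begin with the basic estimates for $H_\delta$.

\begin{prop}\label{basic}
Assume (\ref{steady}). The function $H_\delta(p,y)$ is continuous in $(\delta,p,y)$. For each $\rho>0$ there exists $C$ such that, for $\abs p,\abs q\leq\rho$,
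\begin{equation}\label{basic_1}
h_*(\abs p)\leq H_\delta(p,y)\leq\Lambda_\rho,\qquad\abs{H_\delta(p,y)-H_\delta(q,z)}\leq C(\abs{p-q}+\delta\abs{y-z}).
\end{equation}
\end{prop}

\begin{proof}
Comparison with constants gives the first estimate, and (\ref{lipschitz}) gives the dependence on $y$. The functions $v^\delta\pm C\abs{p-q}/\delta$ are a supersolution and a subsolution of the problem with gradient $q$. The same holds for $v^\delta\pm C\abs{\delta-\delta'}/(\delta\delta')$ and the problem with discount $\delta'$. We conclude by comparison.
\end{proof}

The next two propositions pass from local subsolutions to upper bounds for $H_\delta$, and back. Given $x\in\R^d$ and $\eta,\delta\in(0,1]$, both use the weight
$$\psi(z)=\frac\eta\delta\exp\Big(b\sqrt{1+\delta^2\abs{z-x}^2}\Big),\qquad0<b\leq1/2.$$
It satisfies $\psi(x)\leq2\eta/\delta$ and $\abs{D\psi}+\abs{D^2\psi}\leq Cb\,\delta\psi$. Therefore, given $K$ and $C_0$, we can choose $b$, depending only on $K$, $C_0$ and the data, so that $\abs{D\psi}\leq1$ on the ball $\{\delta\psi\leq C_0\}$ and so that, on open subsets of this ball, for continuous $f$,
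\begin{equation}\label{weight}
w\text{ is }K\text{-Lipschitz and }F[w]\leq f\quad\Longrightarrow\quad F[w-\psi]\leq f+\delta\psi.
\end{equation}
For $\eta\leq1/2$, the radius of this ball is at most $C\abs{\log\eta}/\delta$.

\begin{prop}\label{flat}
Assume (\ref{steady}). For each $K\geq1$ there exists $C_1$ with the following property. Let $0<\eta<1/2$, $\abs\xi\leq K$, $\abs\mu\leq K$ and $B=B_{C_1\abs{\log\eta}/\delta}(x)$. If $w$ is $K$-Lipschitz, $F[w]\leq\mu$ on $B$ and $\osc_{z\in B}(w(z)-\xi\cdot z)\leq\eta/\delta$, then
$$H_\delta(\xi,x)\leq\mu+3\eta.$$
\end{prop}

\begin{proof}
Take $C_0=K+\Lambda_K$, and choose $C_1$ so that $B$ contains the closure of $U=\{\delta\psi<C_0\}$. Add a constant to $w$ so that $-\eta/\delta\leq w-\xi\cdot z\leq0$ on $B$. By (\ref{weight}), the function $u=w-\xi\cdot z-\psi-\mu/\delta$ is a subsolution of (\ref{macro}) on $U$, with $p=\xi$. On $\partial U$ we have $\delta u\leq-C_0-\mu\leq\delta v^\delta$. Hence $\delta v^\delta(x)\geq\delta u(x)\geq-\mu-3\eta$.
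\end{proof}

\begin{prop}\label{bump}
Assume (\ref{steady}). For each $\rho_1>0$ there exist $K$ and $C_2$ with the following property. For $\abs p\leq\rho_1$, $x\in\R^d$ and $0<\eta<1/4$, there is a $K$-Lipschitz function $g\geq0$ on $\R^d$ such that
$$g(x)\geq2\eta/\delta,\qquad\{g>0\}\subset B_{C_2\abs{\log\eta}/\delta}(x),$$
and such that $w(z)=(p+4\eta e_1)\cdot z+g(z)$ is $K$-Lipschitz and satisfies
$$F[w]\leq H_\delta(p,x)+C_2\eta\quad\text{on }\{g>0\}.$$
\end{prop}

\begin{proof}
Take $K=\rho_1+\Lambda_{\rho_1}+2$ and $C_0=2\Lambda_{\rho_1}+1$, and set
$$g=\big(v^\delta-v^\delta(x)+4\eta/\delta-\psi\big)_+.$$
Since $\abs{\delta v^\delta}\leq\Lambda_{\rho_1}$, we have $\{g>0\}\subset\{\delta\psi<C_0\}$. This gives the bounds on the support and on the Lipschitz constants. On $\{g>0\}$, (\ref{weight}) yields
$$F[p\cdot z+g]\leq-\delta v^\delta+\delta\psi\leq-\delta v^\delta(x)+4\eta.$$
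By (\ref{hamcon}), adding $4\eta z_1$ costs at most $C\eta$.
\end{proof}

\section{A Submartingale of Subsolutions}

In this section and the next, the medium, $R$, $\rho$ and $\Pi$ are fixed as in Theorem \ref{main}. By (\ref{basic_1}), the minimum defining $M_\delta$ is attained in $\overline B_{\rho_1}$, for some $\rho_1\geq\rho$ depending only on $\rho$ and the data. After a rotation, and without changing $M_\delta$, we may therefore assume that
$$\Pi=\{p_1\geq\beta\}\quad\text{with }\abs\beta\leq\rho_1.$$
Let $K\geq\rho_1$ and $C_2$ be given by Proposition \ref{bump}, with $K$ so large that $\abs{M_\delta}\leq K$. Let $C_1$ be given by Proposition \ref{flat}.

Fix $0<\alpha<1$, on which constants may now depend. For $\abs\xi\leq K$, define
\begin{equation}\label{phi}
\Phi(\xi)=(\xi_1-\beta)_+^{1+\alpha}\big(2-\abs{\xi'}^2/K^2\big)^{-\alpha}.
\end{equation}
By Proposition \ref{app_convex} of the appendix, $\Phi$ is convex.

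Fix a level $\mu\in[-K,K]$ and a tolerance $0<\eta<1/4$. Set
$$P=\eta^{-\alpha},\qquad\theta=\eta/P=\eta^{1+\alpha},\qquad m=\lceil3\log_2(1/\eta)\rceil.$$
We take $\eta$ so small that
\begin{equation}\label{small}
K\sqrt d\,2^{1-m}\leq\theta/8,\qquad16(C_1+C_2)\abs{\log\eta}\leq P,\qquad8R\leq P.
\end{equation}
The second factor in (\ref{phi}) lies in $[1/2,1]$. Hence
\begin{equation}\label{threshold}
\Phi(\xi)>\theta\ \Longrightarrow\ \xi_1-\beta>\eta,\qquad\text{and}\qquad(\Phi(\xi)-2\theta)_+\geq\tfrac12\eta^\alpha(\xi_1-\beta-4\eta)_+.
\end{equation}

Let $Z_0,Z_1,\ldots$ be independent, with $Z_k$ uniform on $Q_k$. These variables are auxiliary, and $\bE$ denotes expectation with respect to them only. For a Lipschitz function $w$, set
$$w_k(y)=\bE\,w(y+Z_0+\cdots+Z_k).$$
This function is $C^1$, and its values near $y$ depend only on the restriction of $w$ to $y+Q_{k+1}$. By (\ref{small}), if $w$ is $K$-Lipschitz and $k\geq m$, then
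\begin{equation}\label{mollify}
\abs{w_{k-m}-w}\leq K\sqrt d\,2^{k-m+1}\leq\theta2^k/8.
\end{equation}
Let $\cS_k(y)$ be the set of $K$-Lipschitz functions satisfying $F[w]\leq\mu$ on $y+Q_{k+1}$. Define
$$V_k(y)=\sup\{\Phi(Dw_k(y)):w\in\cS_k(y)\},$$
with $V_k(y)=0$ if $\cS_k(y)$ is empty.

\begin{prop}\label{sub}
Assume (\ref{steady}). The supremum is attained if $\cS_k(y)$ is not empty. The function $V_k$ is upper semicontinuous, $0\leq V_k\leq C$ and, for $k\geq1$,
$$V_k(y)\leq\bE\,V_{k-1}(y+Z_k).$$
\end{prop}

\begin{proof}
Let $y_i\to y$ and $w^i\in\cS_k(y_i)$. After adding constants, a subsequence converges locally uniformly on $y+Q_{k+1}$, and the gradients converge weak-$*$. By stability, the limit $w$ belongs to $\cS_k(y)$, and $Dw^i_k(y_i)\to Dw_k(y)$. This proves attainment and semicontinuity. The bound holds because $\Phi$ is bounded.

If $w\in\cS_k(y)$, then $w\in\cS_{k-1}(y+z)$ for every $z\in Q_k$, and $Dw_k(y)=\bE\,Dw_{k-1}(y+Z_k)$. The last assertion follows from Jensen's inequality.
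\end{proof}

For $k\geq m$, let $S_k=Z_{k-m+1}+\cdots+Z_k$. The coordinates of $S_k-Z_k$ are independent, symmetric and smaller than $2^k$ in absolute value. Consequently,
\begin{equation}\label{density}
\text{the density of }S_k\text{ is at least }2^{-(k+2)d}\text{ on }Q_k.
\end{equation}
With $\Psi(t)=t+(t-2\theta)_+$, define the defect
$$\Delta_k(y)=\bE\,\Psi(V_{k-m}(y+S_k))-\Psi(V_k(y)).$$
Each of the two terms of $\Psi$ is convex and nondecreasing. By Proposition \ref{sub}, each therefore contributes a nonnegative amount to $\Delta_k(y)$.

We say that $(x,\delta)$ is \emph{attached} to $(k,y)$ if
$$x\in y+\tfrac34Q_k\qquad\text{and}\qquad2^k\leq P/\delta<2^{k+1}.$$
In this case $\eta/\delta\geq\theta2^k$ and, by (\ref{small}), the balls in Propositions \ref{flat} and \ref{bump} lie in $y+Q_k$. The following proposition is the main step of the proof.

\begin{prop}\label{dichotomy}
Assume (\ref{steady}). There exists $0<c\leq1$ such that the following holds with $\gamma=c\eta^\alpha\theta^{\kappa+\alpha}$. Let $k\geq m$, let $\Delta_k(y)<\gamma$, and let $(x,\delta)$ be attached to $(k,y)$.
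\begin{enumerate}
\item[(i)] If $M_\delta(x)>\mu+3\eta$, then $V_k(y)\leq\theta$.
\item[(ii)] If $M_\delta(x)\leq\mu-C_2\eta$, then $V_k(y)>2\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), suppose that $V_k(y)>\theta$. Let $w$ be a maximizer, and set $\xi=Dw_k(y)$ and $s=\xi_1-\beta$. By (\ref{threshold}), $\eta<s\leq2K$. In particular $\xi\in\Pi$, so $H_\delta(\xi,x)>\mu+3\eta$. By Proposition \ref{flat}, the oscillation of $w-\xi\cdot z$ on $y+Q_k$ exceeds $\eta/\delta\geq\theta2^k$. In view of (\ref{mollify}), the $2K$-Lipschitz function
$$u(z)=2^{-k}w_{k-m}(y+2^kz)-\xi\cdot z$$
has oscillation at least $\theta/2$ on $[-1,1]^d$.

The random vector $\zeta=Dw_{k-m}(y+S_k)$ has mean $\xi$, and $V_{k-m}(y+S_k)\geq\Phi(\zeta)$. Using Proposition \ref{app_convex}, (\ref{density}) and then Proposition \ref{app_sobolev}, we find
\begin{align*}
\Delta_k(y)&\geq\bE\big[\Phi(\zeta)-\Phi(\xi)-D\Phi(\xi)\cdot(\zeta-\xi)\big]\\
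&\geq c\eta^\alpha\int_{[-1,1]^d}\Big(\min\big\{\abs{\partial_1u}^2/s,\abs{\partial_1u}\big\}+s\abs{D'u}^2\Big)\,dz\ \geq\ c\eta^\alpha\theta^{\kappa+\alpha}.
\end{align*}
This is a contradiction if the constant in $\gamma$ is small enough.

For (ii), choose $p\in\Pi\cap\overline B_{\rho_1}$ with $H_\delta(p,x)=M_\delta(x)$, and let $g$ and $w$ be given by Proposition \ref{bump}. Then $F[w]\leq\mu$ on $\{g>0\}\subset y+Q_k$. Let $t_0$ be the first $t>0$ with $g(x-te_1)=\eta/\delta$, and consider the tube
$$U=\big\{x-te_1+z:\ 0\leq t\leq t_0,\ z\perp e_1,\ \abs z\leq\eta/(8K\delta)\big\}.$$
We have $g\geq7\eta/(8\delta)$ on $U$. By (\ref{small}), for each $z\in U$ we have $g>0$ on $z+Q_{k-m+1}$, so that $w\in\cS_{k-m}(z)$. Since $p_1\geq\beta$, (\ref{threshold}) gives
$$(V_{k-m}-2\theta)_+\geq\tfrac12\eta^\alpha\,\partial_1g_{k-m}\quad\text{on }U.$$
The function $g$ increases by at least $\eta/\delta$ along the axis of $U$. By (\ref{mollify}), $g_{k-m}$ increases by at least $\eta/(2\delta)$ along every parallel segment joining the two ends of $U$. Integrating over $U$ and using (\ref{density}), we obtain
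$$\bE\,(V_{k-m}(y+S_k)-2\theta)_+\geq c\,2^{-kd}\eta^\alpha(\eta/\delta)^d\geq c\eta^\alpha\theta^d.$$
If $V_k(y)\leq2\theta$, the left side is at most $\Delta_k(y)$. Since $d\leq\kappa$, this is again a contradiction.
\end{proof}

\section{The Variation Estimate}

We first count the increments of a given size. Let $N^\ell_\lambda(x)$ be the largest number, over all $\ell$-chains at $x$, of indices $j$ such that
$$\abs{M_{\delta_j}(y_j)-M_{\delta_{j-1}}(y_{j-1})}>\lambda.$$
We call such an index a \emph{jump}. A chain at $x$ is also a chain at all nearby points, so $N^\ell_\lambda$ and $\cV^\ell_r$ are lower semicontinuous.

\begin{prop}\label{jumps}
Assume (\ref{steady}). For each $r>r_d$ there exists $C$ such that, for $0<\lambda\leq K$, $1\leq\ell<\infty$ and every ball $B$ of radius $\ell$, equipped with normalized Lebesgue measure,
$$\norm{N_\lambda^\ell}_{\exp}\leq C\lambda^{-r}.$$
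\end{prop}

\begin{proof}
By monotonicity in $\lambda$, we may assume that $\lambda=(C_2+4)\eta$ with $\eta$ as small as Section 4 requires. Define $n$ by $2^n\leq P\ell<2^{n+1}$. We consider paths $Y_n,Y_{n-1},\ldots,Y_0$ with $Y_{k-1}=Y_k+Z_k$. For a level $\mu$, let $I_\mu$ be the number of $k\in[m,n]$ with $\Delta_k(Y_k)\geq\gamma$. Let $J_\mu$ be the number of passages of the sequence $V_k(Y_k)$ between the sets $[0,\theta]$ and $(2\theta,\infty)$, in either direction.

\emph{Step 1: paths with a fixed starting point.} Fix $Y_n=y$. By Proposition \ref{sub}, $V_k(Y_k)$ is a bounded submartingale as $k$ decreases. Doob's upcrossing inequality gives $\bE J_\mu\leq C/\theta\leq C/\gamma$. With $a_k=\bE\,\Psi(V_k(Y_k))$, we also have
$$\gamma\,\bE I_\mu\leq\sum_{k=m}^n\bE\,\Delta_k(Y_k)=\sum_{k=m}^n(a_{k-m}-a_k)\leq Cm.$$
Thus both expectations are bounded by an integer $L\leq Cm/\gamma$ which is independent of $n$ and $y$. Each count reaches $2L$ with probability at most $1/2$. Applying the strong Markov property when it reaches $2L,4L,\ldots$, we see that it reaches $2Li$ with probability at most $2^{-i}$. Therefore,
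\begin{equation}\label{jumps_1}
\norm{I_\mu+J_\mu}_{\exp}\leq Cm/\gamma.
\end{equation}

\emph{Step 2: paths with a fixed final point.} Fix $x$, and now set $Y_k=x-Z_1-\cdots-Z_k$. We claim that
\begin{equation}\label{jumps_2}
N^\ell_\lambda(x)\leq m+2\cdot16^d\sum_{\mu\in\eta\Z\cap[-K,K]}\bE(I_\mu+J_\mu).
\end{equation}
Take a chain realizing $N^\ell_\lambda(x)$, and define $k_j$ by $2^{k_j}\leq P/\delta_j<2^{k_j+1}$. The $k_j$ are strictly increasing and lie in $[0,n]$. We discard the at most $m$ jumps with $k_{j-1}<m$.

By (\ref{small}), $(y_j,\delta_j)$ is attached to $(k_j,Y_{k_j})$ whenever $x-Y_{k_j}\in\frac12Q_{k_j}$. Since $Z_1+\cdots+Z_{k-1}\in Q_k$, the conditional probability of $x-Y_k\in\frac12Q_k$, given $Z_1,\ldots,Z_{k-1}$, is at least $4^{-d}$. Hence both ends of any remaining jump are attached with probability at least $16^{-d}$.

For each jump $j$, there is a level $\mu\in\eta\Z\cap[-K,K]$ such that one of the two values is at most $\mu-C_2\eta$ and the other exceeds $\mu+3\eta$. Suppose that both ends are attached. By Proposition \ref{dichotomy}, either one of $k_{j-1}$ and $k_j$ is counted by $I_\mu$, or a passage counted by $J_\mu$ occurs between them. Each index belongs to at most two jumps, and the intervals $[k_{j-1},k_j]$ have disjoint interiors. So at most $2\sum_\mu(I_\mu+J_\mu)$ of the remaining jumps have both ends attached. Taking expectations proves (\ref{jumps_2}).

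\emph{Step 3: averaging.} Let $x$ be uniform on $B$ and independent of the $Z_k$. Then $Y_n$ lies in $B'=B+Q_{n+1}$. The law of $(Y_n,Z_1,\ldots,Z_n)$ has density at most $\abs{B'}/\abs B\leq CP^d$ with respect to the law under which $Y_n$ is uniform on $B'$ and independent of the $Z_k$. Under the latter law (\ref{jumps_1}) holds. Since there are at most $C/\eta$ levels, (\ref{jumps_2}) yields
$$\norm{N_\lambda^\ell}_{\exp}\leq\frac{CP^dm}{\eta\gamma}\leq C\abs{\log\eta}\,\eta^{-1-(d+1)\alpha-(1+\alpha)(\kappa+\alpha)}.$$
As $\alpha\to0$, the exponent tends to $-1-\kappa=-r_d$. It remains to choose $\alpha$ small in terms of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every increment is at most $2K$, so
$$(\cV^\ell_r)^r\leq\sum_{i\geq0}(2^{1-i}K)^rN^\ell_{2^{-i}K}.$$
Apply Proposition \ref{jumps} with an exponent $r'\in(r_d,r)$. This gives $\norm{(\cV^\ell_r)^r}_{\exp}\leq C\sum_i2^{-i(r-r')}\leq C$, which is (\ref{main_det}).

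In a stationary medium, $\cV_r^\ell$ is measurable in $(x,\omega)$, because by continuity it suffices to use rational chains. The law of $\cV^\ell_r(x)$ does not depend on $x$. We take the expectation of (\ref{main_det}) and let $\ell\to\infty$. Monotone convergence gives (\ref{main_stat}).
\end{proof}

\section{The Quasiconvex Envelope of the Effective Hamiltonian}

Let $G$ be continuous and coercive. A point belongs to the convex hull of a compact set exactly when every closed half-space containing the point meets the set. Hence
\begin{equation}\label{hull}
\{G^{qc}\leq\mu\}=\Conv\{G\leq\mu\}\quad\text{for every }\mu\in\R.
\end{equation}
If $G^{qc}(p)<G(p)$, then $p$ lies in the convex hull of the open set $\{G<G(p)\}$. In that case $p$ is not a minimum point of $G$, and it is interior to $\Conv\{G\leq G(p)\}$. By (\ref{basic_1}), this applies to $G=\overline H$, and shows that
\begin{equation}\label{contact}
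\overline H^{qc}(p)=\overline H(p)\quad\text{for every }p\text{ satisfying (\ref{intro_set})}.
\end{equation}

We also need a standard consequence of Egorov's theorem and the ergodic theorem. In a stationary ergodic medium, almost surely, for all $p$ and $R$,
\begin{equation}\label{limsup}
\limsup_{\delta\to0}\sup_{y\in B_{R/\delta}}H_\delta(p,y)=\limsup_{\delta\to0}H_\delta(p,0)=\overline H(p).
\end{equation}
This is \cite[Propositions 4.1 and 4.4]{F}. The proofs there use only stationarity, ergodicity and (\ref{basic_1}).

\begin{proof}[Proof of Theorem \ref{envelope}]
For $\abs e=1$ and $\abs\beta\leq\rho$, let $\Pi(e,\beta)=\{q:q\cdot e\geq\beta\}$. A point of $\Pi(e,\beta)\cap\overline B_{\rho_1}$ is within distance $\abs{\beta-\tilde\beta}+\rho_1\abs{e-\tilde e}$ of $\Pi(\tilde e,\tilde\beta)$. By (\ref{basic_1}), $M_\delta^{\Pi(e,\beta)}(y)$ is therefore Lipschitz in $(e,\beta)$, uniformly in $\delta$ and $y$. Moreover,
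$$H_\delta^{qc}(p,y)=\max_{\abs e=1}M_\delta^{\Pi(e,p\cdot e)}(y).$$

For (i), take a $c\lambda$-net of the parameters $(e,\beta)$ with at most $C\lambda^{-d}$ elements. An increment of $H^{qc}_\delta$ larger than $\lambda$ at some $\abs p\leq\rho$ forces an increment of $M_\delta^\Pi$ larger than $\lambda/2$ for some $\Pi$ in the net. So Proposition \ref{jumps} holds for these increments with an additional factor $C\lambda^{-d}$, and we conclude as in the proof of Theorem \ref{main}.

For (ii), apply (\ref{main_stat}) to a countable dense family of half-spaces and to all integers $R\geq1$. Fix $\omega$ for which all these variations are finite and (\ref{limsup}) holds. For $\Pi$ in the family, $M_\delta^\Pi(y)$ has a single limit point $\overline M^\Pi$ as $\delta\to0$ with $y\in B_{R/\delta}$. Indeed, two distinct limit points would give chains with arbitrarily many increments of a fixed size. By the Lipschitz bound, the convergence extends to all half-spaces, locally uniformly in $(e,\beta)$. Thus
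$$H^{qc}_\delta(p,y)\to E(p):=\sup_{\Pi\ni p}\overline M^\Pi,$$
uniformly for $\abs p\leq\rho$ and $y\in B_{R/\delta}$. Since $H^{qc}_\delta\leq H_\delta$, we have $E\leq\overline H$.

We now identify $E$. By (\ref{basic_1}), every sequence $\delta\to0$ has a subsequence along which $H_\delta(\cdot,0)$ converges locally uniformly. The limit $G$ satisfies $\min_\Pi G=\overline M^\Pi$ for all $\Pi$, so $G^{qc}=E$. By (\ref{hull}), the set $\{E\leq\mu\}$ is compact and convex, and each of its extreme points $p$ satisfies $G(p)\leq\mu$. This holds for every such $G$, so $\overline H(p)\leq\mu$. It follows that $\{E\leq\mu\}\subset\Conv\{\overline H\leq\mu\}$. The reverse inclusion holds because $E\leq\overline H$. Hence $E=\overline H^{qc}$.

Finally, if $p$ satisfies (\ref{intro_set}), then $H_\delta\geq H_\delta^{qc}$ and (\ref{contact}) give
$$\liminf_{\delta\to0}\inf_{y\in B_{R/\delta}}H_\delta(p,y)\geq\overline H(p).$$
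Together with (\ref{limsup}), this is (\ref{intro_ball}).
\end{proof}

\section{The Optimality of the Exponent}

In this section $A=0$. The Hamiltonian will be an infimum of wells $\mu_i+\abs{p-D\phi_i(y)}$, each active on its own range of scales. For $d\geq2$, one well produces about $\eta^{-\max\{d-1,2\}}$ increments of size $c\eta$. About $1/\eta$ wells can share a level $\mu_i$, because at smaller scales each is moved just outside $\Pi$ on most of the space. There is room for almost $1/\eta$ levels. The product of these three numbers is $\eta^{-r_d}$.

We first construct the profile of one well.

\begin{prop}\label{profile}
Let $n\geq1$ and $\Theta\geq2$, and let $\eta>0$ be small in terms of $n$. There exist a smooth $\Z^n$-periodic function $\varphi$ with $\abs{D\varphi}\leq4$, an integer $N\geq c(n)\eta^{-\max\{n,2\}}$, reciprocals of integers $1=\lambda_0>\cdots>\lambda_N$ with $\lambda_k\leq\lambda_{k-1}/\Theta$, and periodic sets $G_1,\ldots,G_N$ of density at least $9/10$, with the following property. For each $x\in G_k$ there is $\xi$ with $\abs\xi\leq1$ such that $\tilde\varphi(y)=\varphi(y)-\varphi(x)-\xi\cdot(y-x)$ satisfies, on $B_{\Theta\lambda_k}(x)$,
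\begin{equation}\label{profile_1}
-\tfrac1{10}\eta\lambda_k\leq\tilde\varphi\leq2\eta\lambda_k,\qquad\text{and}\qquad\tilde\varphi\geq\tfrac9{10}\eta\lambda_k\text{ at the points of }\lambda_k\Z^n.
\end{equation}
\end{prop}

\begin{proof}
Choose a smooth periodic function $0\leq b\leq\eta$, equal to $\eta$ on $\Z^n$, whose support has density at most $1/20$, and such that
$$\abs{Db}\leq1,\qquad\mathcal E:=\int_{[0,1]^n}\abs{Db}^2\leq C\eta^{\max\{n,2\}}.$$
One can take bumps of radius $2\eta$ if $n\geq2$, and of radius $1/40$ if $n=1$. Let $0\leq\zeta\leq1$ be smooth, compactly supported in $B_2$ and equal to $1$ on $B_1$. Set $N=\lfloor1/(160\mathcal E)\rfloor$, $\varphi_0=0$,
$$\varphi_k=\varphi_{k-1}+\zeta(D\varphi_{k-1})\,\lambda_kb(\cdot/\lambda_k),\qquad\varphi=\varphi_N,$$
where the $\lambda_k$ are chosen successively, each sufficiently small.

As $\lambda_k\to0$, we have $D\varphi_k=D\varphi_{k-1}+\zeta(D\varphi_{k-1})Db(\cdot/\lambda_k)+o(1)$ uniformly. The gradient is unchanged where $\abs{D\varphi_{k-1}}\geq2$, and $Db$ has mean zero. We can therefore ensure that $\abs{D\varphi_k}\leq4$ and $\int_{[0,1]^n}\abs{D\varphi_k}^2\leq2k\mathcal E\leq1/80$. By Chebyshev's inequality, the set
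$$G_k=\{\abs{D\varphi_{k-1}}\leq1/2\}\cap\{b(\cdot/\lambda_k)=0\}$$
has density at least $9/10$.

For $x\in G_k$, take $\xi=D\varphi_{k-1}(x)$. If $\lambda_k$ is small, then on $B_{\Theta\lambda_k}(x)$ we have $\zeta(D\varphi_{k-1})=1$, and $\varphi_{k-1}$ is within $\eta\lambda_k/20$ of its tangent plane at $x$. If the later scales are small, then $0\leq\varphi-\varphi_k\leq\eta\lambda_k/20$. Hence $\abs{\tilde\varphi-\lambda_kb(\cdot/\lambda_k)}\leq\eta\lambda_k/10$ on this ball, which gives (\ref{profile_1}).
\end{proof}

Lower bounds for $H_\delta$ will come from barriers along segments.

\begin{prop}\label{barrier}
Assume (\ref{steady}) with $A=0$. Let $\abs\nu=1$, $t_-\leq0<t_+$ and $f\in C^1([t_-,t_+])$. Suppose that
\begin{equation}\label{barrier_1}
\delta f(t)+H(q,x_0+t\nu)\geq\mu
\end{equation}
in each of the following cases: $t\in(t_-,t_+)$ and $(q-p)\cdot\nu=f'(t)$; $t=t_-$ and $(q-p)\cdot\nu\leq f'(t)$; $t=t_+$ and $(q-p)\cdot\nu\geq f'(t)$. Then $H_\delta(p,x_0)\geq\mu-\delta f(0)$.
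\end{prop}

\begin{proof}
Let $I=x_0+[t_-,t_+]\nu$, and let $x_0+t(y)\nu$ be the point of $I$ nearest to $y$. Set
$$W(y)=f(t(y))-\mu/\delta+L\dist(y,I).$$
Off $I$, the subgradients of $W$ have norm at least $L-\norm{f'}_\infty$. By coercivity, $W$ is a supersolution of (\ref{macro}) there if $L$ is large. On $I$, every subgradient $q-p$ falls under one of the three cases, so $W$ is a supersolution there too. Comparing $v^\delta$ with the minimum of $W$ and a large constant gives $v^\delta(x_0)\leq W(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $d\geq2$]
Let $\Pi=\{p_1\geq0\}$, $n=d-1$, $a=24d$ and $c_0=1/(64da)$. The data of the medium constructed below will depend only on $d$. The same is then true of the constant $C_1$ in Proposition \ref{flat} with $K=a+6$.

\emph{Step 1: one well.} For small $\eta=2^{-m}$, apply Proposition \ref{profile} with
$$\Theta=36c_0^{-1}\big(1+C_1\abs{\log(c_0\eta/12)}\big).$$
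We regard $\varphi$ as a function of $y\in\R^d$ which depends only on $y'$. Choose $0<h\leq c_1\eta\lambda_N$ such that $1$, $\eta/a$ and all the $\lambda_k$ are integer multiples of $h$. Here $c_1=c_1(d)$ is a small constant. Let $\Gamma$ be the union of all lines through two points of $h\Z^d$ at distance at most $2d$. This is a closed periodic set of measure zero.

Let $0\leq\chi\leq1$ be smooth and periodic, zero near $\Gamma$, and equal to $1$ on an open set of density at least $1-\eta$. Choose smooth $1$-periodic functions $\vartheta_1$ and $\vartheta_d$ with $\abs{\vartheta_1'}\leq1$ and $\abs{\vartheta_d'}\leq a$, such that $\vartheta_1'=-\eta$ on an open set of density at least $1-2\eta$, and $\abs{\vartheta_d'}=a$ on an open set of density at least $1-\eta$. For a large integer $l$, set
$$\phi(y)=\varphi(y)+l^{-1}\chi(y)\big(\vartheta_1(ly_1)+\vartheta_d(ly_d)\big).$$
Then $\abs{D\phi}\leq a+6$, $\abs{\phi-\varphi}\leq h$, and $\phi=\varphi$ near $\Gamma$. Furthermore,
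\begin{equation}\label{parked}
D\phi=D\varphi-\eta e_1\pm ae_d\quad\text{on an open periodic set }O\text{ of density at least }1-4\eta.
\end{equation}

\emph{Step 2: the medium.} We arrange the indices $i=1,2,\ldots$ in consecutive families, one for each $m\geq m_0$, where $m_0$ is large. Family $m$ has $\eta_i=2^{-m}$. It consists of $\lfloor2^m/m^2\rfloor$ consecutive groups of $\lfloor2^m/50\rfloor$ indices each. The level $\mu_i$ is constant on each group. It is zero on the first group, and increases after each group by the value of $\eta$ in that group. Thus $0\leq\mu_i\leq1-\eta_i$.

Let $\omega=(\omega_i)$ be independent and uniform on $\R^d/\Z^d$. With $\phi$, $\Gamma$ and $O$ from Step 1 for $\eta=\eta_i$, set
$$\phi_i(y)=T_i\phi(\omega_i+y/T_i),\qquad\Gamma_i=T_i(\Gamma-\omega_i),\qquad O_i=T_i(O-\omega_i).$$
Starting from $T_0=1$, we choose the $T_i$ successively, with rationally independent reciprocals, and so large that:
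\begin{enumerate}
\item[(a)] $\abs{D^2\phi_i}\leq1$ and $T_i\lambda_N\geq T_{i-1}$;
\item[(b)] $B_{T_{i-1}+1}$ meets $\Gamma_i$ with probability at most $2^{-i}/10$;
\item[(c)] $B_{T_{i-1}}\subset O_i$ with probability at least $1-5\eta_i$.
\end{enumerate}
Define
\begin{equation}\label{example}
H(p,y,\omega)=\inf_{i\geq1}\Big\{\mu_i+\abs{p-D\phi_i(y)}+\Big(1-\dist\Big(y,\bigcup_{j>i}\Gamma_j\Big)\Big)_+\Big\}.
\end{equation}
This function is $1$-Lipschitz in $p$ and $2$-Lipschitz in $y$, and it differs from $\abs p$ by at most $a+8$. It is stationary for the action $\tau_z\omega=(\omega_i+z/T_i)_i$. By rational independence, no nontrivial character of the product torus is invariant, so the action is ergodic.

For $1\leq k\leq N$, call the pair $(i,k)$ \emph{good} if $\omega_i'\in G_k$, if $B_{T_i+1}$ meets no $\Gamma_j$ with $j>i$, and if $B_{T_i}\subset O_j$ for all $j>i$ in the group of $i$. Each condition fails with probability at most $1/10$.

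Fix a good pair, and write $\eta=\eta_i$, $\mu=\mu_i$ and $\lambda=T_i\lambda_k$. We will show that
\begin{equation}\label{gap}
M_\delta(0)-M_{\delta'}(0)\geq c_0\eta/2,\qquad\text{where }\delta=\frac1{8d\lambda}\text{ and }\delta'=\frac{c_0}{36\lambda}.
\end{equation}
Let $\xi=(0,\xi')\in\Pi$ be the vector given by Proposition \ref{profile} at $\omega_i'$, and now let
$$\tilde\varphi(y)=T_i\big(\varphi(\omega_i+y/T_i)-\varphi(\omega_i)\big)-\xi\cdot y.$$
Then (\ref{profile_1}) holds on $B_{\Theta\lambda}\subset B_{T_i}$ with $\lambda$ in place of $\lambda_k$. Its second inequality holds at the points $y$ with $\omega_i'+y'/T_i\in\lambda_k\Z^n$, which we call \emph{peaks}.

\emph{Step 3: the upper bound.} On $B_{\Theta\lambda}$ we have $H(D\phi_i,y)\leq\mu$ and $\osc(\phi_i-\xi\cdot y)\leq3\eta\lambda=(c_0\eta/12)/\delta'$. By Proposition \ref{flat} and the choice of $\Theta$,
$$M_{\delta'}(0)\leq\mu+c_0\eta/4.$$

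\emph{Step 4: the lower bound.} Let $x_0$ be a point of $T_i(h\Z^d-\omega_i)$ nearest to the origin, so that $\abs{x_0}\leq\sqrt d\,c_1\eta\lambda$. For small $c_1$, (\ref{basic_1}) gives $\abs{M_\delta(0)-M_\delta(x_0)}\leq c_0\eta/4$. To prove (\ref{gap}), it is therefore enough to show that
\begin{equation}\label{lower}
H_\delta(p,x_0)\geq\mu+c_0\eta\quad\text{for every }p\in\Pi.
\end{equation}
Let $\mathcal W=\{-\eta e_1\pm ae_d+z:z\perp e_1,\ \abs z\leq4\}$. For $y\in\Gamma_i\cap B_{T_i}$ and all $q$,
\begin{equation}\label{wire}
H(q,y)\geq\mu+\min\big\{\eta,\ \abs{q-D\phi_i(y)},\ \dist(q,\mathcal W)\big\}.
\end{equation}
Indeed, the terms of (\ref{example}) with index less than $i$ are at least $1$, and those from later groups are at least $\mu+\eta$. For later indices $j$ in the same group, $D\phi_j(y)\in\mathcal W$ by (\ref{parked}).

Suppose first that $p\cdot e\geq6$ for some $e\in\{\pm e_2,\ldots,\pm e_d\}$. Set $\sigma=\eta/a$ and $\tilde\nu=e_1+\sigma e$, and let $\nu=\tilde\nu/\abs{\tilde\nu}$. The line $x_0+\R\nu$ lies in $\Gamma_i$. We have $p\cdot\tilde\nu\geq6\sigma$. On the other hand, $q^*\cdot\tilde\nu\leq4\sigma$ if $q^*\in\mathcal W$ or if $q^*=D\phi_i(y)$ with $y\in\Gamma_i$. Hence $(p-q^*)\cdot\nu\geq\sigma$ for all these $q^*$. Take
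$$f(t)=\frac\sigma4\Big(\frac{t^2}\lambda-\frac\lambda2\Big)\quad\text{on }[-\lambda,\lambda].$$
Since $\abs{f'}\leq\sigma/2$ and $\delta f\geq-\sigma/2$, (\ref{wire}) implies (\ref{barrier_1}) at interior points. At the endpoints, (\ref{barrier_1}) holds because $f>0$ and $H\geq\mu$. As $-\delta f(0)=c_0\eta$, Proposition \ref{barrier} gives (\ref{lower}).

Otherwise $\abs{p'}\leq6\sqrt d$. In the hyperplane $x_0+e_1^\perp$, the peaks form a cubic lattice of spacing $\lambda$. Take the vertices of a cell containing $x_0$, and translate them by $\pm(d+1)\lambda e_d$. The resulting peaks contain $x_0$ in their convex hull. Hence one of them, written as $x_0+t_+\nu$ with $\abs\nu=1$ and $t_+>0$, satisfies $(p-\xi)\cdot\nu\leq0$. By construction, $t_+\leq2d\lambda$, $\nu_1=0$ and $\abs{\nu_d}\geq1/2$, and the line $x_0+\R\nu$ lies in $\Gamma_i$. Take $t_-=-8d\lambda$ and
$$f(t)=\tilde\varphi(x_0+t\nu)-\frac{\eta t}{8d}-\frac{\eta\lambda}2\quad\text{on }[t_-,t_+].$$
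By (\ref{profile_1}), $f(t_\pm)>0$ and $f\geq-\eta\lambda$, so that $\delta f\geq-\eta/(8d)$. If $(q-p)\cdot\nu=f'(t)$, then
$$q\cdot\nu=D\phi_i(x_0+t\nu)\cdot\nu+(p-\xi)\cdot\nu-\frac\eta{8d}.$$
This implies $\abs{q-D\phi_i(x_0+t\nu)}\geq\eta/(8d)$ and $\abs{q\cdot\nu}\leq6+6\sqrt d\leq9d$. Every $q^*\in\mathcal W$ satisfies $\abs{q^*\cdot\nu}\geq12d-4\geq9d+1$, so $\dist(q,\mathcal W)\geq1$. Thus (\ref{wire}) again implies (\ref{barrier_1}). For small $c_1$ we have $f(0)\leq-\eta\lambda/4$, and Proposition \ref{barrier} gives $H_\delta(p,x_0)\geq\mu+\eta/(32d)$. This completes the proof of (\ref{lower}) and (\ref{gap}).

\emph{Step 5: counting.} Family $m$ contains at least $cm^{-2}2^{mr_d}$ pairs $(i,k)$, each good with probability at least $7/10$. By Markov's inequality, at least half of them are good with probability at least $2/5$. Therefore, with probability at least $2/5$, this happens for infinitely many $m$.

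By (a) and the choice of $\Theta$, any two of the discounts in (\ref{gap}), over all pairs, differ by a factor of at least $2$. Those of one family thus form a chain with all $y_j=0$, in which the two discounts of each pair are consecutive. On the event above, the $r$-th power of the variation over such chains is at least $cm^{-2}2^{m(r_d-r)}$ for infinitely many $m$. So it is infinite for every $r<r_d$.

Finally, by (\ref{basic_1}), moving all the points $y_j$ from $0$ to $z$ changes the $r$-variation by at most $C\abs z\sum_j\delta_j\leq C\abs z$. The event that the variation is infinite for all $1\leq r<r_d$ is thus invariant, and by ergodicity it has probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $d=1$]
We indicate the changes. Let $\Pi=[-1,\infty)$ and $n=1$, read $y'$ as $y$, and let each group consist of a single index. Family $m$ then contains at least $cm^{-2}2^{3m}$ pairs.

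For the index $i$, set $a_i=5+3\mu_i$. In Step 1, approximate $\varphi$ by a periodic zigzag with slopes $\pm a_i$, and round off the corners. This gives a smooth periodic $\phi$ with $\abs{\phi-\varphi}\leq h$ and $\abs{\phi'}\leq a_i$, such that $\abs{\phi'}=a_i$ outside a closed periodic set $\Gamma\supset h\Z$ of density at most $2^{-i}/20$. Define the medium and the good pairs as in Step 2, omitting the sets $O_i$. Steps 3 and 5 are unchanged, since $\xi\in[-1,1]\subset\Pi$. It remains to prove (\ref{lower}).

We claim that
\begin{equation}\label{wire_1}
H(q,y)\geq\mu+\min\{\eta,\abs{q-\phi_i'(y)}\}\quad\text{if }y\in\Gamma_i\text{ or }\abs{q-\phi'_i(y)}\leq\eta.
\end{equation}
The only new case is that of a term $j<i$ in (\ref{example}) at a point $y\notin\Gamma_i$. There $\abs{\phi_i'-\phi_j'}\geq3(\mu-\mu_j)$ and $\mu-\mu_j\geq\eta$. Hence $\mu_j+\abs{q-\phi_j'}\geq\mu+2(\mu-\mu_j)-\eta\geq\mu+\eta$, as required.

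Choose $\nu=\pm1$ with $(p-\xi)\nu\leq0$, and a peak $x_0+t_+\nu$ with $\lambda\leq t_+\leq2\lambda$. Take $t_-=0$ and
$$f(t)=\phi_i(x_0+t\nu)-\phi_i(x_0)-p\nu t-\eta t/8-\eta\lambda/2.$$
For small $c_1$, (\ref{profile_1}) gives $f(t_+)>0$ and $\delta f\geq-\eta/8$ on $[0,t_+]$. Both ends of the segment belong to $\Gamma_i$, so (\ref{wire_1}) implies (\ref{barrier_1}) in all three cases. Proposition \ref{barrier} yields $H_\delta(p,x_0)\geq\mu+\eta/16$, which implies (\ref{lower}).
\end{proof}

\section{Appendix}

We prove here the two inequalities used in Proposition \ref{dichotomy}. For $s>0$, write $E_s(t)=\min\{t^2/s,\abs t\}$. The first measures the convexity of the function $\Phi$ in (\ref{phi}).

\begin{prop}\label{app_convex}
The function $\Phi$ is $C^1$ and convex on $\overline B_K$. There exists $c=c(\alpha,K)>0$ such that, if $\xi,\zeta\in\overline B_K$ and $s=\xi_1-\beta>0$, then
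$$\Phi(\zeta)-\Phi(\xi)-D\Phi(\xi)\cdot(\zeta-\xi)\geq cs^\alpha\big(E_s(\zeta_1-\xi_1)+s\abs{\zeta'-\xi'}^2\big).$$
\end{prop}

\begin{proof}
Let $f(t)=t_+^{1+\alpha}$, $\varrho=2-\abs{\xi'}^2/K^2$ and $u=s/\varrho$, so that $\Phi(\xi)=\varrho f(u)$. Define $\tilde\varrho$ and $\tilde u$ in the same way from $\zeta$. Using $uf'(u)=(1+\alpha)f(u)$, we find that the left side equals
$$\tilde\varrho\big[f(\tilde u)-f(u)-f'(u)(\tilde u-u)\big]+\alpha f(u)\abs{\zeta'-\xi'}^2/K^2.$$
The bracket is at least $cu^\alpha E_u(\tilde u-u)$. By homogeneity it is enough to check this for $u=1$, where it holds because $f$ is convex and $f''\geq c$ on $[1/2,3/2]$. Since $s/2\leq u\leq s$, the left side is at least $cs^\alpha(E_s(\tilde u-u)+s\abs{\zeta'-\xi'}^2)$.

Now $\zeta_1-\xi_1=\tilde\varrho(\tilde u-u)+u(\tilde\varrho-\varrho)$ and $E_s(t_1+t_2)\leq4E_s(t_1)+4E_s(t_2)$. Hence
$$E_s(\zeta_1-\xi_1)\leq CE_s(\tilde u-u)+Cs\abs{\zeta'-\xi'}^2,$$
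which proves the inequality. Where $\xi_1\leq\beta$, both $\Phi$ and $D\Phi$ vanish. Thus $\Phi$ lies above all its tangent planes, and is convex.
\end{proof}

The second is an anisotropic Sobolev inequality. It is the source of the exponent $\kappa$.

\begin{prop}\label{app_sobolev}
Let $L\geq1$, $0<\epsilon\leq1$ and $\epsilon\leq s\leq L$. If $u\in C^1([-1,1]^d)$ is $L$-Lipschitz and $\osc u\geq\epsilon$, then, for $c=c(d,L,\alpha)>0$,
$$\int_{[-1,1]^d}\big(E_s(\partial_1u)+s\abs{D'u}^2\big)\,dz\geq c\epsilon^{\kappa+\alpha}.$$
\end{prop}

\begin{proof}
We use the elementary inequality
\begin{equation}\label{young}
E_s(t)\geq\lambda\abs t-\lambda^2s\quad\text{for }0\leq\lambda\leq1.
\end{equation}
Let $\bar u(t)$ be the mean of $u$ over the slice $\{z_1=t\}$. If $\osc\bar u\geq\epsilon/4$, then the mean of $\abs{\partial_1u}$ is at least $\epsilon/8$. In this case (\ref{young}) with $\lambda=\epsilon/(16L)$ bounds the integral below by $c\epsilon^2$. This settles $d=1$.

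Suppose now that $d\geq2$ and $\osc\bar u<\epsilon/4$. Choose $x$ with $\abs{u(x)-\bar u(0)}\geq\epsilon/2$, and an interval $I\subset[-1,1]$ of length $\epsilon/s$ containing $x_1$.

If $\osc_Iu(\cdot,x')\geq\epsilon/8$, then $\osc_Iu(\cdot,z')\geq\epsilon/16$ whenever $\abs{z'-x'}\leq\epsilon/(32L)$. For these $z'$, (\ref{young}) with $\lambda=1/32$ gives $\int_IE_s(\partial_1u(t,z'))\,dt\geq\epsilon/1024$. Integrating in $z'$, we obtain the lower bound $c\epsilon^d$.

Otherwise $\abs{u(t,x')-\bar u(t)}\geq\epsilon/8$ for every $t\in I$. The exponent $q=\kappa-1+\alpha$ exceeds both $d-1$ and $2$. By Morrey's inequality on the slice and the Lipschitz bound,
$$c\epsilon^q\leq\int\abs{D'u(t,z')}^q\,dz'\leq L^{q-2}\int\abs{D'u(t,z')}^2\,dz'\quad\text{for }t\in I.$$
Multiplying by $s$ and integrating over $I$, we obtain the lower bound $c\epsilon^{q+1}=c\epsilon^{\kappa+\alpha}$. Since $\kappa\geq\max\{d,2\}$, the claim holds in all three cases.
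\end{proof}

\end{document}
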